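\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\boldsymbol{\Lambda}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dH}{\dim_{\mathrm H}}

\title{Self-Similar Markov Trees\\ without Moment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin, Curien and Riera constructed the self-similar Markov trees whose cumulant $\kappa$ takes a negative value. Curien, Hu and Qian treated the case where $\kappa$ touches zero, under smoothness and moment assumptions. We prove that an arbitrary branching characteristic quadruplet yields a compact tree of finite dimension if and only if $\kappa(\gamma)\le0$ for some $\gamma\ge0$. On survival the leaves then have dimension $\omega_-/\alpha$, where $\omega_-$ is the least such $\gamma$ and $\alpha$ is the self-similarity index. We also study the remaining critical case, in which $\inf\kappa=0$ is not attained. There compactness depends on $\alpha$, and we compute the threshold.
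\end{abstract}

\section{Introduction}

The self-similar Markov trees (ssMt) of Bertoin, Curien and Riera \cite{BCR} are the branching counterparts of Lamperti's positive self-similar Markov processes. Among them are the Brownian and stable trees, fragmentation trees \cite{HM,Ste}, and the genealogies of growth-fragmentations \cite{Ber,RW}. This paper asks for which parameters such a tree exists, and what its dimension is.

An ssMt is a family $(\mathbb Q_x)_{x>0}$ of laws of decorated trees $\mathtt T=(T,d,\rho,g)$. Here $T$ is a compact real tree with root $\rho$, and $g:T\to\mathbb R_+$ is upper semi-continuous (usc) with $g(\rho)=x$. Two properties are required.
\begin{enumerate}
\item \textbf{Markov property.} Given the part of $\mathtt T$ below a fixed height, the subtrees above it are independent, and a subtree starting from decoration $y$ has law $\mathbb Q_y$.
\item \textbf{Self-similarity.} Multiplying decorations by $x$ and distances by $x^\alpha$ maps $\mathbb Q_1$ to $\mathbb Q_x$.
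\end{enumerate}
The construction of \cite{BCR} starts from a \textbf{characteristic quadruplet} $(\sigma^2,\mathrm a,\La;\alpha)$, where $\alpha>0$ and $\La$ is a measure on sequences $\mathbf y=(y_0,y_1,\dots)$. The logarithm of the decoration of an individual is a time-changed L\'evy process. When this logarithm jumps by $y_0$, children are born with displacements $y_1\ge y_2\ge\cdots$. The life spans of all individuals are then glued into a real tree (Section~\ref{sec:back}). We say that \textbf{the construction succeeds} if almost surely this tree is compact and its decoration is finite and usc.

With the convention $\e^{\gamma\cdot(-\infty)}=0$ for all $\gamma\ge0$, the \textbf{cumulant function} is $\kappa=\psi+\beta$, where
\begin{align*}
\psi(\gamma)&=\tfrac12\sigma^2\gamma^2+\mathrm a\gamma+\int\big(\e^{\gamma y_0}-1-\gamma y_0\one_{\{|y_0|\le1\}}\big)\,\La(\D\mathbf y),\\
\beta(\gamma)&=\int\sum_{i\ge1}\e^{\gamma y_i}\,\La(\D\mathbf y).
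\end{align*}
It is a convex, lower semi-continuous function from $[0,\infty)$ to $(-\infty,\infty]$. Set
\[
\omega_-=\inf\{\gamma\ge0:\kappa(\gamma)\le0\}\in[0,\infty].
\]

The construction succeeds when $\kappa(\gamma)<0$ for some $\gamma>0$ \cite{BCR}. Curien, Hu and Qian \cite{CHQ} proved that it also succeeds when $\kappa\ge0$ vanishes at $\omega_-$, provided that $\kappa$ is twice differentiable there and that $\psi(\gamma_1)<0$ and $\kappa(\gamma_1)<\infty$ for some $\gamma_1>\omega_-$. They also treat a variant with $\kappa'(\omega_-)<0$. Under a further $L^p$ condition of Cram\'er type near $\omega_-$, they show that the set $\partial T$ of leaves has Hausdorff dimension $\omega_-/\alpha$.

We remove all these conditions and prove a converse. Our only standing assumption excludes trees made of a single line.

\begin{Assump}[Branching]\label{A}
The measure $\La$ charges the set of sequences with at least two finite coordinates.
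\end{Assump}

\textbf{Survival} is the event that no generation is empty. It has positive probability exactly when $\omega_->0$. A quadruplet is \textbf{non-increasing} if the L\'evy process with Laplace exponent $\psi$ has non-increasing paths and $\La(y_1>0)=0$.

\begin{thm}[Existence and dimension]\label{thm:main}
Consider any characteristic quadruplet satisfying Assumption~\ref{A}.
\begin{enumerate}
\item If $\omega_-<\infty$, the construction succeeds.
\item Suppose that $\omega_-=\infty$. If the quadruplet is not non-increasing, or if $0<\inf\kappa<\infty$, then $T$ has infinite height a.s.\ on survival.
\item Whenever the construction succeeds, it yields an ssMt, and a.s.\ on survival
\[
\dH(\partial T)=\frac{\omega_-}{\alpha},\qquad
\dH(T)=\dim_{\mathrm M}(T)=\max\Big(1,\frac{\omega_-}{\alpha}\Big),
\]
where $\dim_{\mathrm M}$ is the Minkowski dimension. The value $\omega_-=\infty$ is allowed.
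\end{enumerate}
In particular, $T$ is a.s.\ compact and of finite Hausdorff dimension if and only if $\kappa(\gamma)\le0$ for some $\gamma\ge0$.
\end{thm}

If the quadruplet is not non-increasing, $\kappa$ attains its infimum (Lemma~\ref{lem:infty}). The construction then succeeds if and only if $\inf\kappa\le0$.

The existence proof of \cite{CHQ} applies the theorem of A\"id\'ekon, Hu and Shi \cite{AHS} on discounted tree sums, with the branch lengths as marks. Skiredj and Berrada \cite{SB} have since removed from that theorem the conditions on the tilted random walk, using potentials of killed walks, and have reached the critical moment of the marks. Their critical-moment theorem requires finite offspring, and either marks independent of the offspring or an $L^p$ condition on the offspring. A general ssMt has none of these properties. We keep from \cite{AHS,CHQ} the idea of bounding occupation times below a barrier. We apply it in continuous time, where there are no marks, together with a Green function bound valid for every non-zero L\'evy process.

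For binary growth-fragmentations, Bertoin \cite{Ber} showed that there is no local explosion when $\kappa$ takes a non-positive value, and Bertoin and Stephenson \cite{BS} proved local explosion when $\kappa>0$, under a mild condition at the origin. Dimension formulas in the subcritical regime were obtained in \cite{HM,Ste,RW,BCR}.

\paragraph{Criticality at infinity.}
One critical case is not settled by parts 1 and 2.

\begin{Assump}[Criticality at infinity]\label{B}
We have $\kappa(\gamma)>0$ for all $\gamma\ge0$, and $\inf\kappa=0$.
\end{Assump}

In view of \cite{BS} one might expect explosion here, but this is false in general. The answer is read on truncated cumulants. For $\ell\ge0$, put
\begin{gather*}
\kappa_\ell(\gamma)=\psi(\gamma)+\int\sum_{1\le i\le\e^\ell}\e^{\gamma y_i}\,\La(\D\mathbf y),\\
\omega_\ell=\inf\{\gamma\ge1:\kappa_\ell(\gamma)\le0\},\qquad
v_\ell=\sup_{\gamma\ge1}\frac{-\kappa_\ell(\gamma)}{\gamma}.
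\end{gather*}
Under Assumption~\ref{B} we have $v_\ell\ge0$. Define
\begin{equation}\label{eq:alphac}
\alpha_c=\limsup_{\ell\to\infty}\frac{\log(1/v_\ell)}{J(\ell)},\qquad\text{where}\quad J(\ell)=\int_0^\ell\frac{\D s}{\omega_s},
\end{equation}
with $\alpha_c=\infty$ if some $v_\ell$ vanishes. This number does not depend on $\alpha$.

\begin{thm}[Phase transition in the self-similarity index]\label{thm:infty}
Suppose that Assumptions~\ref{A} and \ref{B} hold. If $\alpha>\alpha_c$, the construction succeeds. If $\alpha<\alpha_c$, then $T$ has infinite height a.s.\ on survival.
\end{thm}

Example~\ref{ex:2} shows that every $\alpha_c\in[0,\infty]$ occurs with the single cumulant $\kappa(\gamma)=\e^{-\gamma}$. So there are compact ssMt of infinite dimension, and $\kappa$ and $\alpha$ alone do not determine compactness.

Two situations remain in which we do not decide compactness: the value $\alpha=\alpha_c$ in Theorem~\ref{thm:infty}, and non-increasing quadruplets with $\kappa\equiv\infty$ (see Example~\ref{ex:3}). The finite-dimensional criterion of Theorem~\ref{thm:main} covers both.

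Section~\ref{sec:2} contains the construction, standard tools and examples. Part 1 of Theorem~\ref{thm:main} is proved in Section~\ref{sec:3}. Section~\ref{sec:4} gives parts 2 and 3, together with a bound on covering numbers. Theorem~\ref{thm:infty} is proved in Section~\ref{sec:5}, by a different and analytic method.

\tableofcontents

\section{Background and examples}\label{sec:2}

\subsection{Background}\label{sec:back}

We follow \cite{BCR,CHQ}. The measure $\La$ lives on sequences $\mathbf y=(y_i)_{i\ge0}$ in $[-\infty,\infty)$ such that $y_1\ge y_2\ge\cdots$ and $y_i\to-\infty$. It satisfies $\int(1\wedge y_0^2)\,\D\La<\infty$ and $\La(y_1>-h)<\infty$ for all $h>0$. Let $\mathbf N$ be a Poisson measure with intensity $\D s\,\La(\D\mathbf y)$ and $B$ an independent Brownian motion. They define a L\'evy process $\xi$ with Laplace exponent $\psi$, which jumps by $y_0$ at each atom $(s,\mathbf y)$. It is killed at the time $\zeta$ of the first atom with $y_0=-\infty$.

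\medskip\noindent\textbf{The particle system.}
Each label $u$ of the Ulam tree receives an independent copy $(B_u,\mathbf N_u)$ of $(B,\mathbf N)$. An individual $u$ of type $\chi(u)>0$ follows the corresponding process $\xi_u$, started from $\log\chi(u)$, until age $\zeta_u$. For each atom $(s,\mathbf y)$ of $\mathbf N_u$ with $s\le\zeta_u$, and each $i\ge1$ with $y_i>-\infty$, it has at age $s$ a child of type $\exp(\xi_u(s-)+y_i)$. Children are labelled $u1,u2,\dots$ by a fixed rule applied to $(B_u,\mathbf N_u)$, and unused labels are ignored. We write $\PP_x$ for the law of the system when $\chi(\varnothing)=x$, and $\PP=\PP_1$. The system does not depend on $\alpha$.

\medskip\noindent\textbf{Gluing.}
The branch of $u$ is an interval of length $\int_0^{\zeta_u}\e^{\alpha\xi_u(s)}\D s$ with origin $\rho_u$. Its point of age $s$ lies at distance $\int_0^s\e^{\alpha\xi_u}$ from $\rho_u$ and has decoration $\e^{\xi_u(s)}$. On each branch we take the usc envelope of this decoration. The origin of each child is glued to the point where it was born. This gives a real tree $T^\circ$ rooted at $\rho=\rho_\varnothing$, and $T$ is its completion. The value of $g$ at a point is the supremum of the decorations glued there, and $g=0$ off $T^\circ$. Self-similarity is immediate.

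Let $T_u$ be the closed subtree formed by $u$ and its descendants, and let $H_u$ be its height. Put
\[
m_u=\sup_{s<\zeta_u}\e^{\xi_u(s)},\qquad M_u=\sup_{u'\succeq u}m_{u'},\qquad H=H_\varnothing,\qquad M=M_\varnothing.
\]
A family of non-negative real numbers is \textbf{null} if only finitely many of them exceed any given $\eps>0$. In place of the summability criterion used in \cite{BCR,CHQ}, we check compactness as follows.

\begin{lem}\label{lem:glue}
If $(H_u+M_u)_u$ is a null family, then $T$ is compact and $g$ is finite and usc.
\end{lem}

\begin{proof}
Both $H_u$ and $M_u$ are non-increasing along lineages. So the branches of $\varnothing$ and of the finitely many $u$ with $H_u+M_u>\eps$ form a compact subtree. Every point of the complete space $T$ is within distance $\eps$ of this subtree, hence $T$ is compact. The set $\{g\ge2\eps\}$ is a finite union of closed subsets of these branches.
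\end{proof}

\subsection{Tools from branching processes}

\noindent\textbf{The branching L\'evy process.}
Let $b_u$ be the birth time of $u$, obtained by adding the ages of its ancestors at the successive births. Set $\mathcal N_t=\{u:b_u\le t<b_u+\zeta_u\}$. For $u\in\mathcal N_t$ and $s\le t$, put $\Xi_u(s)=\xi_{u'}(s-b_{u'})$, where $u'\preceq u$ is the last ancestor born by time $s$. The point of $T$ occupied by $u$ at time $t$ has height $\int_0^t\e^{\alpha\Xi_u(s)}\D s$.

\begin{lem}[Branching property]\label{lem:branch}
Cut the system at a fixed time or at a fixed height. Given the part below the cut, the systems issued from the individuals crossing the cut are independent. One that starts from decoration $y$ has law $\PP_y$, up to labels.
\end{lem}

\begin{proof}
Up to labels, we may generate the descendants of the ancestor by marking each atom of $\mathbf N_\varnothing$ with an i.i.d.\ sequence of copies of the whole system. The age at which the ancestor meets the cut is a stopping time for $B_\varnothing$ and the marked Poisson measure. By the strong Markov property, its later life, descendants included, is a rescaled copy of the system. This copy is independent of the past and of the earlier marks. Repeat the argument for the children born below the cut, and so on. This proves the claim for the crossing individuals of generation at most $n$, and $n$ is arbitrary.
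\end{proof}

These stopping times are predictable, so a.s.\ no jump or birth occurs on the cut. Hence Lemma~\ref{lem:branch} gives the Markov property whenever the construction succeeds.

The next formula is standard (see \cite{BM}). We include a proof to show that it needs no further hypothesis.

\begin{lem}[Many-to-one formula]\label{lem:mto}
Suppose that $\kappa(\gamma)\le0<\kappa(0)$. There is a real L\'evy process $\hat\xi$, not constant, such that for every measurable $F\ge0$,
\[
\EE_x\Big[\sum_{u\in\mathcal N_t}\e^{\gamma\Xi_u(t)}F(\Xi_u(s),s\le t)\Big]
=x^\gamma\e^{t\kappa(\gamma)}\,\hat E_{\log x}\big[F(\hat\xi_s,s\le t)\big].
\]
\end{lem}

\begin{proof}
Let $q\ge0$, or let $q$ be complex with real part $\gamma$. Write $a_n(t)$ for the mean under $\PP$ of $\sum\e^{q\Xi_u(t)}$, the sum being over $u\in\mathcal N_t$ of generation $n$. Then $a_0(t)=\e^{t\psi(q)}$, and the compensation formula gives
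\[
a_{n+1}(t)=\beta(q)\int_0^t\e^{s\psi(q)}a_n(t-s)\,\D s.
\]
So $a_n(t)=\e^{t\psi(q)}(t\beta(q))^n/n!$ and $\sum_na_n(t)=\e^{t\kappa(q)}$. This proves the formula for functions of the endpoint, with a L\'evy process of exponent $\kappa(\gamma+\cdot)-\kappa(\gamma)$. Lemma~\ref{lem:branch} extends it to finite-dimensional marginals, hence to all $F$. If $\hat\xi$ were constant, we would get $\e^{\kappa(0)}=\EE[\#\mathcal N_1]=\e^{\kappa(\gamma)}$, a contradiction.
\end{proof}

\noindent\textbf{The branching random walk of types.}
Let $\nu$ be the intensity under $\PP$ of the points $\log\chi(i)$, $i\ge1$. By compensation, $\nu=U*\pi$, where $U$ is the potential measure of $\xi$ and $\pi=\sum_{i\ge1}\La(y_i\in\cdot)$, both on $\mathbb R$. Thus
\[
\mathcal M(\gamma):=\int\e^{\gamma y}\,\nu(\D y)=\beta(\gamma)\int_0^\infty\e^{s\psi(\gamma)}\,\D s.
\]
Since $\beta>0$, it follows that
\begin{equation}\label{eq:M}
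\mathcal M(\gamma)>1\iff\kappa(\gamma)>0.
\end{equation}
The generation sizes form a Galton--Watson process, possibly with infinite values, of mean $\mathcal M(0)$. By Assumption~\ref{A}, an individual has at least two children with positive probability. So survival has positive probability if and only if $\kappa(0)>0$, and on survival the generation sizes tend to infinity. The subsystems issued from one generation are, after rescaling, independent copies of the system. This gives the following zero-one law.
\begin{quote}
\textbf{(Z)} A scale-invariant property of the system that has positive probability holds, a.s.\ on survival, for the subsystem of some individual.
\end{quote}

\begin{lem}\label{lem:infty}
\begin{enumerate}
\item If the quadruplet is not non-increasing, then $\kappa(\gamma)\to\infty$ as $\gamma\to\infty$, and $\nu((0,\infty))>0$.
\item Suppose that it is non-increasing, that $\omega_-=\infty$ and that $\kappa\not\equiv\infty$. Then $\xi$ is a possibly killed compound Poisson process of total rate $r=\La(y_0\ne0)<\infty$. If moreover $\inf\kappa>0$, then $\nu(\{0\})>1$.
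\end{enumerate}
\end{lem}

\begin{proof}
If $\xi$ can increase, then $\psi\to\infty$ and $U$ charges every half-line $(h,\infty)$, while $\pi\ne0$. In the other case of part 1, $\pi$ charges some $(\eps,\infty)$. Then $\beta$ grows at least exponentially, $\psi(\gamma)\ge-C(1+\gamma)$, and $U$ charges $(-\eps,0]$. Part 1 follows.

In part 2, $-\psi\le\beta$ is bounded at infinity, so $P(\xi_1=0)=\lim_{\gamma\to\infty}\e^{\psi(\gamma)}>0$. As $\xi$ is monotone, it is compound Poisson. By dominated convergence, $\inf\kappa=\pi(\{0\})-r$. If this is positive, then $\nu(\{0\})=\pi(\{0\})/r\in(1,\infty]$.
\end{proof}

\subsection{Examples}

\begin{Ex}[A cumulant that is finite at one point]
Let $\sigma=0$. Jumps $y_0=y>1$ without birth occur at rate $\e^{-y}y^{-3/2}\D y$. Single births with $y_0=0$ and $y_1=y<-1$ occur at rate $\e^{-y}|y|^{-3/2}\D y$. Then $\psi=\infty$ on $(1,\infty)$ and $\beta=\infty$ on $[0,1)$, and we choose $\mathrm a$ so that $\kappa(1)=0$. The process $\hat\xi$ does not even have a mean. By Theorem~\ref{thm:main} the tree is compact, and its leaves have dimension $1/\alpha$.
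\end{Ex}

\begin{Ex}[One cumulant, all thresholds]\label{ex:2}
Individuals keep a constant decoration and die at rate $1$. At death, an individual of type $x$ leaves $Z$ children of type $x$ and one of type $x/\e$, where $E[Z]=1$. Then $\kappa(\gamma)=\e^{-\gamma}$ whatever the law of $Z$. With $n=\lfloor\e^\ell\rfloor$ and $\phi_\ell=E[(Z-n)_+]$, we have
\[
\kappa_\ell(\gamma)=P(Z<n)\,\e^{-\gamma}-\phi_\ell.
\]
If $Z$ is unbounded, then $\omega_\ell=\log(1/\phi_\ell)+o(1)$, and $(1-\e^{-1})\phi_\ell/(\omega_\ell+1)\le v_\ell\le\phi_\ell/\omega_\ell$ for large $\ell$. Take $P(Z=j)=Cj^{-2}\exp(-A(\log j)^b)$ for $j\ge1$, with $A>0$, $0<b<1$ and $C$ such that $E[Z]=1$. Then $\omega_\ell\sim\log(1/v_\ell)\sim A\ell^b$, and the ratio in \eqref{eq:alphac} is equivalent to $A^2(1-b)\ell^{2b-1}$. Hence
\[
\alpha_c=0\quad(b<\tfrac12),\qquad\alpha_c=A^2/2\quad(b=\tfrac12),\qquad\alpha_c=\infty\quad(b>\tfrac12).
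\]
\end{Ex}

\begin{Ex}[Infinite cumulant]\label{ex:3}
Let $\sigma=0$, and let $\La$ be the unit mass at the sequence with $y_0=-\infty$ and $\e^{y_i}=1/\log(i+7)$ for $i\ge1$. Then $\kappa\equiv\infty$. If $\mathrm a=-1$, the types form a null family and $H_u\le\chi(u)^\alpha/\alpha$, so the construction succeeds. If $\mathrm a=0$ and $\alpha<1$, the branch lengths in the first generation are unbounded, by the Borel--Cantelli lemma. In general this regime involves the explosion problem for Crump--Mode--Jagers processes without a Malthusian parameter, for which see \cite{ADGO,Kom}.
\end{Ex}

\section{Construction of the tree}\label{sec:3}

If $\kappa(0)\le0$, there are finitely many individuals. Each has $\zeta_u<\infty$ because $\psi(0)<0$, so the construction succeeds. In the rest of this section we fix $\gamma$ with $\kappa(\gamma)\le0<\kappa(0)$. By lower semi-continuity, $\gamma=\omega_-$ is allowed. Constants $C$ may depend on the quadruplet and on $\gamma$, and may change from line to line.

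\subsection{A fluctuation estimate}

Put $I_k=(-k-1,-k]$ for integers $k\ge0$, and $\tau=\inf\{t:\hat\xi_t>0\}$.

\begin{lem}\label{lem:green}
For every non-constant real L\'evy process $\hat\xi$, there is $C$ such that
\[
\hat E_y\Big[\int_0^\tau\one_{\{\hat\xi_t\in I_k\}}\,\D t\Big]\le C\big(1+\min(k,|y|)\big),\qquad y\le0,\ k\ge0.
\]
\end{lem}

\begin{proof}
We use the classical factorisation of the Green function of a half-line. Sampling $\hat\xi-y$ at the times of an independent Poisson process of rate $1$ gives a random walk $S$ with $S_0=0$ and $P(S_1\ne0)>0$. The left-hand side is at most
\[
\sum_{n\ge0}P\Big(\max_{j\le n}S_j\le|y|,\ y+S_n\in I_k\Big)=\int_{[0,|y|]}U^+(\D z)\,U^-(I_k-y-z).
\]
To get this equality, split the path at the first time it attains its maximum. Here $U^+$ is the renewal measure of the strict ascending ladder heights, and
\[
U^-=\sum_{n\ge0}P(S_1\le0,\dots,S_n\le0,\ S_n\in\cdot\,).
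\]
By time reversal, $U^-$ is the renewal measure of the weak descending ladder heights \cite[Chapter XII]{Fel}. The two ladder height laws may be defective, and neither is the unit mass at $0$. So $U^+$ and $U^-$ are uniformly bounded on intervals of length $1$. Since $U^-$ is carried by $(-\infty,0]$, only the values $z>|y|-k-1$ contribute. They lie in an interval of length $\min(|y|,k+1)$.
\end{proof}

\subsection{The tree below a barrier}

\begin{lem}\label{lem:max}
For all $x,c>0$, we have $\PP_x(M>c)\le(x/c)^\gamma$.
\end{lem}

\begin{proof}
The process $\sum_{u\in\mathcal N_t}\e^{\gamma\Xi_u(t)}$ is a non-negative supermartingale started from $x^\gamma$. If $M>c$, it exceeds $c$ at a rational time, by right-continuity of the $\xi_u$. Apply the maximal inequality.
\end{proof}

Consequently, a scale-invariant property holds a.s.\ as soon as it holds $\PP_x$-a.s.\ on $\{M\le\e^{-1}\}$ for all small $x$.

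Let $\mathcal N_t^-$ be the set of $u\in\mathcal N_t$ with $\Xi_u\le0$ on $[0,t]$, and let $A_u^k(t)=\int_0^t\one_{\{\Xi_u(s)\in I_k\}}\D s$. We consider the total and the maximal occupation time of $I_k$ below the barrier:
\[
O_k=\int_0^\infty\sum_{u\in\mathcal N_t^-}\one_{\{\Xi_u(t)\in I_k\}}\,\D t,\qquad
L_k=\sup_{t\ge0}\ \sup_{u\in\mathcal N_t^-}A_u^k(t).
\]

\begin{lem}\label{lem:occ}
For $x\le1$, $k\ge0$ and every integer $p\ge1$,
\[
\EE_x[O_k]\le Cx^\gamma(1+|\log x|)\,\e^{\gamma k},\qquad
\EE_x[L_k^p]\le C_p\,x^\gamma(k+1)^p\,\e^{\gamma k}.
\]
\end{lem}

\begin{proof}
The first bound follows from Lemmas~\ref{lem:mto} and \ref{lem:green}. For the second, write $A_u^k(t)^p$ as the integral of its derivative. The ancestor at time $s\le t$ of an element of $\mathcal N_t^-$ belongs to $\mathcal N_s^-$, so
\[
L_k^p\le\int_0^\infty\sum_{u\in\mathcal N_s^-}pA_u^k(s)^{p-1}\one_{\{\Xi_u(s)\in I_k\}}\,\D s.
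\]
By Lemma~\ref{lem:mto}, the right-hand side has mean at most $x^\gamma\e^{\gamma(k+1)}\hat E_{\log x}[\hat A^p]$, where $\hat A=\int_0^\tau\one_{\{\hat\xi_t\in I_k\}}\D t$. Expand $\hat A^p$ as an integral over ordered times and use the Markov property (Kac's moment formula). With Lemma~\ref{lem:green}, this gives
\[
\hat E_{\log x}[\hat A^p]\le p!\,\Big(\sup_{y\le0}\hat E_y[\hat A]\Big)^p\le p!\,C^p(k+1)^p.\qedhere
\]
\end{proof}

The factor $\e^{\gamma k}$ does not depend on $p$, so $L_k$ grows more slowly than any exponential. This controls the height. By an \emph{ancestral segment} we mean the part of $T$ travelled by one path $\Xi_u$ during an interval of time.

\begin{prop}\label{prop:height}
We have $\PP_x(H\ge h)\le Cx^\gamma h^{-\gamma/\alpha}$ for all $x,h>0$. Moreover, for each $\alpha'\in(0,\alpha)$ there is a.s.\ a finite $R$ such that, for all $y>0$, every ancestral segment on which $\e^{\Xi}\le y$ has length at most $Ry^{\alpha'}$.
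\end{prop}

\begin{proof}
For $\delta>0$, let $\Sigma_\delta=\sum_k\e^{-\delta k}L_k$. Take an integer $p>\gamma/\delta$. Lemma~\ref{lem:occ} and Minkowski's inequality give $\EE_x[\Sigma_\delta^p]\le C_{\delta,p}\,x^\gamma$ for $x\le1$. On $\{M\le1\}$ we have $H\le\Sigma_\alpha$. By Lemma~\ref{lem:max}, $\PP_x(H\ge1)\le Cx^\gamma$, a bound which is trivial for $x>1$. The first claim follows by scaling.

A segment on which $\e^\Xi\le y$ only visits intervals $I_k$ with $\e^{-k}\le\e y$. On $\{M\le1\}$ its length is therefore at most
\[
\sum_{k:\,\e^{-k}\le\e y}\e^{-\alpha k}L_k\le(\e y)^{\alpha'}\Sigma_{\alpha-\alpha'}.
\]
The second claim is scale-invariant, so it holds almost surely.
\end{proof}

\subsection{Compactness}

\begin{lem}\label{lem:sum}
For every $\gamma'>\gamma$, we have $\sum_um_u^{\gamma'}<\infty$ a.s.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $P(\zeta>\delta,\ \sup_{s\le\delta}|\xi_s|<1)\ge1/2$. Fix $x<\e^{-1}$ and $k\ge1$. Let $s_u=\inf\{s:\xi_u(s)>-k\}$, and let $E_u$ be the event that $s_u<\zeta_u$ and $\Xi_u\le-1$ on $[0,b_u+s_u]$. Given $E_u$, the strong Markov property of $\xi_u$ shows that, with probability at least $1/2$, the individual $u$ stays in $(-k-1,0)$ for a further time $\delta$. It then contributes at least $\delta$ to $O_0+\dots+O_k$. Hence
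\[
\EE_x\big[\#\{u:m_u>\e^{-k}\};\,M\le\e^{-1}\big]\le\sum_u\PP_x(E_u)\le\frac2\delta\sum_{j\le k}\EE_x[O_j]\le C_x\,\e^{\gamma k}.
\]
Multiply by $\e^{-\gamma'k}$ and sum over $k$. This proves the claim on $\{M\le\e^{-1}\}$, which is enough.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sum} the family $(m_u)$ is null. So is $(M_u)$, because each individual has finitely many ancestors. Proposition~\ref{prop:height} gives $H_u\le RM_u^{\alpha/2}$ for all $u$, and Lemma~\ref{lem:glue} applies.
\end{proof}

\section{Explosion and fractal dimensions}\label{sec:4}

\subsection{Embedded Galton--Watson trees}

Explosion and the lower bound on the dimension both come from an embedding argument that goes back to Biggins \cite{Big}. For an integer $K$, call the child $ui$ \emph{regular} if
\[
i\le K,\qquad|\log\chi(ui)-\log\chi(u)|\le K,\qquad d(\rho_u,\rho_{ui})\ge\chi(u)^\alpha/K.
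\]
Define $\nu_K$ and $\mathcal M_K$ like $\nu$ and $\mathcal M$, counting regular children only. The measure $\nu_K$ is finite with compact support, so $\mathcal M_K$ is smooth. Moreover $\mathcal M_K\uparrow\mathcal M$. By \eqref{eq:M} and compactness of $[0,\gamma]$,
\begin{equation}\label{eq:MK}
\text{if }\gamma<\omega_-,\text{ then }\min_{[0,\gamma]}\mathcal M_K>1\text{ for all large }K.
\end{equation}
Given $\theta\ge0$ and $n\ge1$, call $u'$ a \emph{successor} of $u$ if it descends from $u$ through $n$ regular steps and $\chi(u')\ge\e^{-\theta n}\chi(u)$. The iterated successors of $u$ form a Galton--Watson tree $\mathcal G_u$ with bounded offspring.

\begin{lem}\label{lem:GW}
Suppose that $\inf_{q\ge0}(\log\mathcal M_K(q)+\theta q)>c\ge0$. For large $n$, the mean number of successors exceeds $\e^{cn}$, and a.s.\ on survival some $\mathcal G_u$ is infinite.
\end{lem}

\begin{proof}
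The mean is $\nu_K^{*n}([-\theta n,\infty))$. The Cram\'er--Chernoff theorem \cite[Corollary 2.2.19]{DZ}, applied to the normalised measure $\nu_K$, states that
\[
\frac1n\log\nu_K^{*n}([-\theta n,\infty))\longrightarrow\inf_{q\ge0}\big(\log\mathcal M_K(q)+\theta q\big).
\]
In particular $\mathcal G_\varnothing$ is supercritical for large $n$, and (Z) applies.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:infty}, either $\nu((0,\infty))>0$ or $\nu(\{0\})>1$. In both cases there are $K_0$ and $q_0$ with $\inf_{[q_0,\infty)}\mathcal M_{K_0}>1$. With \eqref{eq:MK}, this gives $\inf_{[0,\infty)}\mathcal M_K>1$ for large $K$. Apply Lemma~\ref{lem:GW} with $\theta=c=0$. Along an infinite ray of $\mathcal G_u$, each step adds at least $\chi(u)^\alpha/K$ to the height, so $H=\infty$.
\end{proof}

\subsection{The Hausdorff dimension of the leaves}

Suppose that $H<\infty$. Along an infinite lineage $(u_n)$ the points $\rho_{u_n}$ converge. Children are born at positive ages, so the limit lies outside $T^\circ$ and is a leaf.

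We use Hawkes' theorem \cite{Haw}. Consider a Galton--Watson tree with bounded offspring of mean $m>1$, and let $b>1$. Put two rays at distance $b^{-j}$ when their last common vertex is in generation $j$. Then the set of rays has Hausdorff dimension $\log m/\log b$, a.s.\ when it is non-empty.

\begin{proof}[Proof of the lower bound on $\dH(\partial T)$]
We only assume that $H<\infty$ a.s. Fix $0<\gamma<\omega_-$, take $K$ as in \eqref{eq:MK}, and let $\phi=\log\mathcal M_K$. Put $\theta_0=\max(-\phi'(\gamma),0)$. We claim that
\[
\inf_{q\ge0}\big(\phi(q)+\theta_0q\big)>\gamma\theta_0.
\]
If $\phi'(\gamma)\le0$, the infimum is attained at $\gamma$ by convexity, and $\phi(\gamma)>0$. Otherwise $\theta_0=0$ and the infimum is attained in $[0,\gamma]$, where $\phi>0$. The inequality persists for some $\theta>\theta_0$. Lemma~\ref{lem:GW} then provides, a.s.\ on survival, an infinite tree $\mathcal G_u$ with mean offspring $m>\e^{\gamma\theta n}$.

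Take two rays of $\mathcal G_u$ whose last common vertex is in generation $j$ of $\mathcal G_u$, and let $u'$ be the next vertex on one of them. The geodesic between the two corresponding leaves contains the segment from $\rho_{u'}$ to the origin of a regular child of $u'$. Its length is thus at least $K^{-1}\chi(u)^\alpha\e^{-\alpha\theta n(j+1)}$. So the map from these leaves to the rays is well defined and Lipschitz for $b=\e^{\alpha\theta n}$. Therefore $\dH(\partial T)\ge\log m/(\alpha\theta n)>\gamma/\alpha$. Let $\gamma\uparrow\omega_-$.
\end{proof}

\begin{proof}[Proof of the upper bound on $\dH(\partial T)$]
We may assume $0<\omega_-<\infty$ and use Section~\ref{sec:3} with $\gamma=\omega_-$. Fix $\alpha'\in(0,\alpha)$ and $\gamma'>\omega_-$. The leaves in $T^\circ$ are endpoints of branches, so they form a countable set.

Any other leaf belongs to $T_{u_n}$ for all $n$, for some infinite lineage $(u_n)$. It is the limit of $\rho_{u_n}$, since $H_{u_n}\to0$. As $m_{u_n}\to0$, infinitely many $n$ satisfy $m_{u_n}=\max_{j\ge n}m_{u_j}$. For these $n$, Proposition~\ref{prop:height} puts the leaf within distance $Rm_{u_n}^{\alpha'}$ of $\rho_{u_n}$.

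Thus every point of $\partial T\setminus T^\circ$ lies in infinitely many of the closed balls with centre $\rho_u$ and radius $Rm_u^{\alpha'}$. By Lemma~\ref{lem:sum}, the $(\gamma'/\alpha')$-th powers of these radii are summable. Hence $\dH(\partial T)\le\gamma'/\alpha'$. Let $\gamma'\downarrow\omega_-$ and $\alpha'\uparrow\alpha$.
\end{proof}

\subsection{Covering numbers}

Let $\mathrm{Cov}(\eps)$ be the least number of closed balls of radius $\eps$ needed to cover $T$. Criticality adds no logarithmic factor to the following bound.

\begin{prop}\label{prop:cov}
Suppose that $0<\omega_-<\infty$. For $c\ge x$ there is $C_{x,c}$ such that, for all $\eps\le1/2$,
\[
\EE_x[\mathrm{Cov}(\eps);\,M\le c]\le C_{x,c}\times
\begin{cases}
\eps^{-\omega_-/\alpha}&\text{if }\omega_->\alpha,\\
\eps^{-1}\log(1/\eps)&\text{if }\omega_-=\alpha,\\
\eps^{-1}&\text{if }\omega_-<\alpha.
\end{cases}
\]
\end{prop}

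\begin{proof}
By scaling, take $c=1$. Let $D_\eps$ be the total length of the set of points that have a descendant at distance at least $\eps$. Take a maximal set of points at mutual distances greater than $4\eps$. At most one of them has height at most $2\eps$. For each of the others, the ancestors at distance between $\eps$ and $2\eps$ form a segment counted in $D_\eps$, and these segments are disjoint. Hence $\mathrm{Cov}(4\eps)\le1+D_\eps/\eps$.

The length element is $\e^{\alpha\Xi_u(t)}\D t$. By the branching property at time $t$, Proposition~\ref{prop:height} and Lemma~\ref{lem:occ},
\begin{align*}
\EE_x[D_\eps;\,M\le1]&\le\sum_{k\ge0}\e^{-\alpha k}\min\big(1,C\e^{-\omega_-k}\eps^{-\omega_-/\alpha}\big)\,\EE_x[O_k]\\
&\le C_x\sum_{k\ge0}\e^{-\alpha k}\min\big(\e^{\omega_-k},\eps^{-\omega_-/\alpha}\big).
\end{align*}
Splitting the sum at $k=\alpha^{-1}\log(1/\eps)$ gives the three cases.
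\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The Markov property was proved in Lemma~\ref{lem:branch}. Since $T$ contains a segment, $\dH(T)\ge\max(1,\omega_-/\alpha)$ on survival. If $0<\omega_-<\infty$, apply Proposition~\ref{prop:cov}, Markov's inequality and the Borel--Cantelli lemma along $\eps=2^{-j}$, and let $c\to\infty$. The upper Minkowski dimension is then at most $\max(1,\omega_-/\alpha)$. The Hausdorff dimension is at most the lower Minkowski dimension, so part 3 follows. The last assertion of the theorem follows from parts 1 and 3 and from the lower bound on $\dH(\partial T)$, which only required $H<\infty$.
\end{proof}

\section{Criticality at infinity}\label{sec:5}

We now work under Assumption~\ref{B} and under $\PP$. By Lemma~\ref{lem:infty} and lower semi-continuity of $\kappa$, the quadruplet is non-increasing and $\xi$ is compound Poisson of rate $r<\infty$. Particles that keep the initial decoration form a critical branching process. The corresponding regime for branching random walks was studied by Bramson \cite{Bra}, and more recently in \cite{AKMS}. As in \cite{Kom,AKMS}, we argue with test functions for a fixed-point relation. Here the relation is the one satisfied by the tail of $H$.

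Fix $\gamma_0\ge1$ with $\kappa(\gamma_0)<\infty$, and put $V=\sum_{i\ge1}\e^{\gamma_0y_i}$, so that $\int V\,\D\La=\beta(\gamma_0)<\infty$. We have
\[
\kappa_\ell(\gamma)=\int\Big(\sum_{0\le i\le\e^\ell}\e^{\gamma y_i}-1\Big)\D\La\ \ge\ -r.
\]
This function is convex and non-increasing in $\gamma$, finite on $[\gamma_0,\infty)$, and increases to $\kappa>0$ as $\ell\to\infty$. Hence $\omega_\ell$ increases to infinity, and $v_\ell\in[0,r/\omega_\ell]$ decreases to zero. The function $J$ is concave, with $J(\ell)\ge\ell/\omega_\ell$ and $J(\ell)=o(\ell)$.

\begin{lem}\label{lem:convex}
If $v_\ell>0$, $\omega_\ell>\gamma_0$ and $0<\eps\le1/2$, then
\[
\kappa_\ell((1+\eps)\omega_\ell)\le-\eps\,\omega_\ell v_\ell,\qquad
\kappa_\ell((1-\eps)\omega_\ell)\ge\eps\,\omega_\ell v_\ell.
\]
\end{lem}

\begin{proof}
Here $\omega_\ell<\infty$ and $\kappa_\ell(\omega_\ell)=0$. Take $\gamma>\omega_\ell$ and let $s=-\kappa_\ell(\gamma)/\gamma\ge0$. The chord of $\kappa_\ell$ between $\omega_\ell$ and $\gamma$ has slope at most $-s$. Convexity gives the second inequality with $s$ in place of $v_\ell$. It also gives the first when $\gamma\ge(1+\eps)\omega_\ell$. For smaller $\gamma$, monotonicity gives $\kappa_\ell((1+\eps)\omega_\ell)\le-s\gamma\le-\eps\omega_\ell s$. Take the supremum over $\gamma$.
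\end{proof}

\subsection{An inequality for the tail of the height}

For a non-increasing function $w:\mathbb R\to[0,1]$, extended by $w(+\infty)=0$, set
\[
\mathcal Aw(x)=\int\Big(1-\prod_{i\ge0}\big(1-w(x-y_i)\big)-w(x)\Big)\La(\D\mathbf y).
\]
The integrand is non-negative when $y_0=0$, so $\mathcal Aw(x)\in[-rw(x),\infty]$. We study the inequality
\begin{equation}\label{eq:star}
\mathcal Aw(x)\le\alpha^{-1}\e^{-\alpha x}\,w'(x).
\end{equation}
Throughout this section, a derivative that does not exist is given the value $0$.

\begin{prop}\label{prop:ineq}
Let $\varphi(x)=\PP(H>\e^{\alpha x})$.
\begin{enumerate}
\item The function $\varphi$ is positive and locally Lipschitz, and satisfies \eqref{eq:star} at every $x$.
\item Let $w:\mathbb R\to[0,1]$ be non-increasing and locally Lipschitz, with $w=1$ on $(-\infty,x_0]$ and $w(x)=O(\e^{-\gamma_0x})$ as $x\to\infty$. If \eqref{eq:star} holds for almost every $x>x_0$, then $\varphi\le w$.
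\end{enumerate}
\end{prop}

\begin{proof}
1. Let $G(t)=\PP(H>t)$, with $G(\infty):=0$. The set $E_h=\{y_0\ne0\}\cup\{y_1>-h\}$ has finite $\La$-measure $r_h$. If the ancestor has no atom in $E_h$ up to age $s$, it reaches height $s$ with decoration $1$. Otherwise its first such atom $\mathbf y$ starts independent systems from the decorations $\e^{y_i}$, $i\ge0$. Therefore
\[
G(t+s)\ge\e^{-r_hs}G(t)+s\,\e^{-r_hs}\int_{E_h}\Big(1-\prod_{i\ge0}\big(1-G((t+s)\e^{-\alpha y_i})\big)\Big)\D\La.
\]
Since $G$ is non-increasing and $G(0)=1$, the first term shows that $G$ is positive and Lipschitz. Subtract $G(t)$, divide by $s$, and let $s\downarrow0$ and then $h\uparrow\infty$. Monotone convergence gives
\[
\int\Big(1-\prod_{i\ge0}\big(1-G(t\e^{-\alpha y_i})\big)-G(t)\Big)\D\La\le\liminf_{s\downarrow0}\frac{G(t+s)-G(t)}s\le0.
\]
Taking $t=\e^{\alpha x}$ yields \eqref{eq:star}.

2. Let $\varphi_n(x)$ be the probability that some branch of generation less than $n$ exceeds height $\e^{\alpha x}$. Then $\varphi_0=0$ and $\varphi_n\uparrow\varphi$. Assume that $\varphi_n\le w$, and fix $x>x_0$. Along the life of the ancestor, put
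\[
X_s=\frac1\alpha\log\Big(\e^{\alpha x}-\int_0^s\e^{\alpha\xi_t}\D t\Big)-\xi_s,
\]
with $X_s=+\infty$ from the killing time on. This process starts from $x$ and jumps by $-y_0$ at an atom. Between jumps it decreases at speed $\alpha^{-1}\e^{-\alpha X_s}$. Let $\tau$ be its hitting time of $x_0$. For $s\le\tau$, define
\[
Q_s=\prod_{(t,\mathbf y):\,t\le s\wedge\zeta}\ \prod_{i\ge1}\big(1-w(X_{t-}-y_i)\big),\qquad Y_s=\big(1-w(X_s)\big)Q_s.
\]
The jump of $Y$ at an atom is $-Q_{s-}$ times the integrand of $\mathcal Aw(X_{s-})$. Its absolute value is at most $\one_{\{y_0\ne0\}}+CV$, which is $\La$-integrable. The compensation formula gives
\[
\EE[Y_{s\wedge\tau}]-Y_0=\EE\int_0^{s\wedge\tau\wedge\zeta}Q_t\Big(\alpha^{-1}\e^{-\alpha X_t}w'(X_t)-\mathcal Aw(X_t)\Big)\D t\ \ge\ 0,
\]
because $X$ spends no time in a Lebesgue-null set. Since $Y_\tau=0$, letting $s\to\infty$ yields $1-w(x)\le\EE[Q_\infty;\,\tau=\infty]$.

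On $\{\tau=\infty\}$, the branch of the ancestor has length at most $\e^{\alpha x}$. Condition on the ancestor, and consider a child born at age $t$ with displacement $y_i$. By scaling, the first $n$ generations of its subsystem exceed height $\e^{\alpha x}$ in $T$ with probability $\varphi_n(X_{t-}-y_i)\le w(X_{t-}-y_i)$. These events are conditionally independent. So $\EE[Q_\infty;\,\tau=\infty]\le1-\varphi_{n+1}(x)$, and $\varphi_{n+1}\le w$.
\end{proof}

\subsection{Compactness above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:infty} for $\alpha>\alpha_c$]
We first show that $H<\infty$ a.s. As $\alpha_c<\infty$, all $v_\ell$ are positive and $J$ increases strictly to infinity. Choose $\alpha_1>\alpha_c$ and $\eps\in(0,1/2]$ with $\alpha_2:=\alpha_1(1+\eps)^2<\alpha$. For $x\ge0$, define $\ell=\ell(x)$ and $f(x)$ by
\[
J(\ell(x))=(1+\eps)^2x,\qquad f(x)=\frac{\ell(x)}{1+\eps}.
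\]
The function $f$ is convex, its right derivative at $x$ is $\gamma:=(1+\eps)\omega_\ell$, and $f(x)/x\to\infty$. By \eqref{eq:alphac}, $v_\ell\ge\e^{-\alpha_2x}$ for large $x$.

Let $w=1$ on $(-\infty,x_0]$ and $w=\e^{f(x_0)-f}$ on $[x_0,\infty)$, where $x_0$ is large. Fix $x>x_0$. We may assume that $\gamma\ge2\gamma_0$. By convexity, $w(x-y_i)\le w(x)\e^{\gamma y_i}$. The children are ordered, so $\e^{\gamma_0y_i}\le V/i$, and hence $\sum_{i>\e^\ell}\e^{\gamma y_i}\le V^2\e^{-\ell}$. Using $\min(1,z)\le\sqrt z$ and $w(x)\ge\e^{-f(x)}$, we obtain
\begin{align*}
1-\prod_{i\ge0}\big(1-w(x-y_i)\big)&\le w(x)\sum_{0\le i\le\e^\ell}\e^{\gamma y_i}+\min\big(1,w(x)V^2\e^{-\ell}\big)\\
&\le w(x)\Big(\sum_{0\le i\le\e^\ell}\e^{\gamma y_i}+V\e^{-\eps f(x)/2}\Big).
\end{align*}
Integrate against $\La$, and use Lemma~\ref{lem:convex} and $\omega_\ell\ge1$. For almost every $x>x_0$,
\[
\frac{\mathcal Aw(x)-\alpha^{-1}\e^{-\alpha x}w'(x)}{w(x)}\le\omega_\ell\Big(-\eps\,\e^{-\alpha_2x}+\beta(\gamma_0)\e^{-\eps f(x)/2}+\frac2\alpha\,\e^{-\alpha x}\Big).
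\]
The right-hand side does not depend on $x_0$ and is negative for large $x$. So Proposition~\ref{prop:ineq} gives $\varphi\le w$ when $x_0$ is large enough, and $H<\infty$ a.s.

Now take $\alpha'\in(\alpha_c,\alpha)$, and let $H'$ be the height of the tree built from the same particle system with index $\alpha'$. We have just shown that $H'<\infty$ a.s. Reveal the individuals one at a time, parents before children. An individual of type at least $\delta$ keeps its initial decoration until age $s$ with conditional probability $\e^{-rs}$, and in that case $H'\ge\delta^{\alpha'}s$. By L\'evy's conditional Borel--Cantelli lemma, the existence of infinitely many such individuals would force $H'\ge\delta^{\alpha'}s$ for all $s$. Hence the types form a null family. Finally $M_u=\chi(u)$ and $H_u\le\chi(u)^{\alpha-\alpha'}H'$, so Lemma~\ref{lem:glue} applies.
\end{proof}

\subsection{Explosion below the threshold}

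In this subsection we assume that $H<\infty$ a.s. The function $\lambda=-\log\varphi$ is then non-decreasing, locally Lipschitz, and tends to infinity. From \eqref{eq:star} and $\mathcal A\varphi\ge-r\varphi$, we get
\begin{equation}\label{eq:slope}
0\le\lambda'(x)\le\alpha r\,\e^{\alpha x}.
\end{equation}
The next two lemmas bound the numerator and the denominator in \eqref{eq:alphac}.

\begin{lem}\label{lem:speed}
We have $\lambda(x)/x\to\infty$. Moreover, for each $\eps\in(0,1/2]$,
\[
\limsup_{x\to\infty}\frac1x\log\frac1{v_{(1-\eps)\lambda(x)}}\le\alpha.
\]
In particular, all $v_\ell$ are positive and $\log(1/v_\ell)=o(\ell)$.
\end{lem}

\begin{lem}\label{lem:growth}
We have $\liminf_{x\to\infty}J(\lambda(x))/x\ge1$.
\end{lem}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:infty} for $\alpha<\alpha_c$]
Suppose that $H<\infty$ a.s. As $x$ grows, $\ell=(1-\eps)\lambda(x)$ takes all large values, and $J(\ell)\ge(1-\eps)J(\lambda(x))$ by concavity. The two lemmas give $\alpha_c\le\alpha/(1-\eps)$, hence $\alpha_c\le\alpha$. So if $\alpha<\alpha_c$, then $\PP(H=\infty)>0$, and (Z) finishes the proof.
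\end{proof}

Both lemmas come from testing \eqref{eq:star} against exponential functions.

\begin{lem}\label{lem:test}
Let $x\in\mathbb R$, $\ell\ge0$, $h>0$ and $\gamma\ge2\gamma_0$. Suppose that $\lambda(x+y)\le\lambda(x)+\gamma y$ for all $y\in[0,h]$. Then, with $C_1=r+\beta(\gamma_0)$,
\begin{equation}\label{eq:test}
\alpha^{-1}\e^{-\alpha x}\lambda'(x)+\kappa_\ell(\gamma)\le C_1\big(\e^{-\gamma h/2}+\e^{\ell-\lambda(x)}\big).
\end{equation}
\end{lem}

\begin{proof}
We have $\varphi(x-y_i)\ge a_i:=\varphi(x)\e^{\gamma y_i}\one_{\{y_i\ge-h\}}$. By Bonferroni's inequality,
\[
1-\prod_{i\ge0}\big(1-\varphi(x-y_i)\big)\ge\sum_{0\le i\le\e^\ell}a_i-\sum_{0\le i<j\le\e^\ell}a_ia_j\ge\sum_{0\le i\le\e^\ell}a_i-\e^\ell\varphi(x)^2V.
\]
Since $\gamma/2\ge\gamma_0$, we also have $\int\sum_{i\ge0}\e^{\gamma y_i}\one_{\{y_i<-h\}}\D\La\le C_1\e^{-\gamma h/2}$. Therefore
\[
\mathcal A\varphi(x)/\varphi(x)\ge\kappa_\ell(\gamma)-C_1\e^{-\gamma h/2}-C_1\e^{\ell-\lambda(x)}.
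\]
Combine this with \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:speed}]
Fix $\gamma\ge2\gamma_0$. Choose $\ell$ with $\kappa_\ell(\gamma)>0$, and then $h$ with $C_1\e^{-\gamma h/2}<\kappa_\ell(\gamma)$. For every large $x$, the inequality \eqref{eq:test} fails. So the function $t\mapsto\lambda(t)-\gamma t$ is larger at some point of $(x,x+h]$ than at $x$. For large $x_1\le x_2$, its maximum over $[x_1,x_2]$ is thus attained to the right of $x_2-h$. As $\lambda$ is non-decreasing,
\[
\lambda(x_2)\ge\lambda(x_1)+\gamma(x_2-x_1-h).
\]
Since $\gamma$ is arbitrary, $\lambda(x)/x\to\infty$. Taking $\gamma=2\gamma_0\ge2$ and $x_2=x_1+2h$, we also obtain a constant $h_0$ such that $\sup_{[x,x+h_0]}\lambda'\ge1$ for all large $x$.

For the second claim, we look for a point after which $\lambda'$ cannot grow quickly. Fix $\theta>\alpha$, and for large $x$ let
\[
s=\sup_{t\ge x}\lambda'(t)\e^{-\theta t}.
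\]
This is finite by \eqref{eq:slope}, and at least $\e^{-\theta(x+h_0)}$. Pick $x^*\ge x$ such that $p:=\lambda'(x^*)\ge\frac12s\,\e^{\theta x^*}$. Comparison with \eqref{eq:slope} gives
\begin{equation}\label{eq:xstar}
p\ge\tfrac12\e^{-\theta h_0},\qquad x^*\le\frac{\theta}{\theta-\alpha}\,x+O(1).
\end{equation}
Now set $h=x/\theta^2$, $\gamma=2p\,\e^{x/\theta}$ and $\ell=(1-\eps)\lambda(x)$. On $[x^*,x^*+h]$ we have $\lambda'\le s\,\e^{\theta(x^*+h)}\le\gamma$. Apply Lemma~\ref{lem:test} at $x^*$, and use $\kappa_\ell(\gamma)\ge-\gamma v_\ell$:
\[
\alpha^{-1}\e^{-\alpha x^*}p-\gamma v_\ell\le C_1\big(\e^{-\gamma h/2}+\e^{-\eps\lambda(x)}\big).
\]
The right-hand side decays faster than any exponential in $x$. By \eqref{eq:xstar}, it is eventually less than half of the first term on the left. Hence $v_\ell\ge(4\alpha)^{-1}\e^{-\alpha x^*-x/\theta}$, and
\[
\log(1/v_\ell)\le\Big(\frac{\alpha\theta}{\theta-\alpha}+\frac1\theta\Big)x+O(1).
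\]
Divide by $x$, let $x\to\infty$, and then let $\theta\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Fix $\eps\in(0,1/2]$. For large $x$, put
\[
\ell=(1-\eps)\lambda(x),\qquad\gamma=(1-\eps)\omega_\ell,\qquad h(x)=\frac{\eps\lambda(x)}\gamma.
\]
Since $\ell/\omega_\ell\le J(\ell)$, we have $h(x)\le4\eps J(\lambda(x))$. By Lemmas~\ref{lem:convex} and \ref{lem:speed}, $\kappa_\ell(\gamma)\ge\eps v_\ell=\e^{-o(\lambda(x))}$. The right-hand side of \eqref{eq:test} is at most $2C_1\e^{-\eps\lambda(x)/2}$. So \eqref{eq:test} fails for all $x$ beyond some $x_1$, and there is $y\in(0,h(x)]$ with $\lambda(x+y)>\lambda(x)+\gamma y$.

Let $c=(1-\eps)/(1+\eps)$. Then $c(\lambda(x)+\gamma y)\le\ell$, and $J$ has slope at least $1/\omega_\ell$ on $[0,\ell]$. Hence
\[
J\big(c\lambda(x+y)\big)-J\big(c\lambda(x)\big)>\frac{c\gamma y}{\omega_\ell}=c(1-\eps)y.
\]
In other words, the continuous function $\Psi(t)=J(c\lambda(t))-c(1-\eps)t$ is larger at some point of $(x,x+h(x)]$ than at $x$, for every $x\ge x_1$.

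Let $x^*$ maximise $\Psi$ on $[x_1,x]$. The last property, applied at $x^*$, forces $x<x^*+h(x^*)$. Also $\Psi(x^*)\ge\Psi(x_1)$ gives $c(1-\eps)x^*\le J(\lambda(x))-\Psi(x_1)$. Altogether,
\[
x\le\Big(\frac1{c(1-\eps)}+4\eps\Big)J(\lambda(x))+O(1).
\]
Let $x\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{thebibliography}{AKMS25}

\bibitem[AHS26]{AHS} E.~A\"id\'ekon, Y.~Hu and Z.~Shi. Boundedness of discounted tree sums. \emph{Acta Math. Sin. (Engl. Ser.)} 42 (2026), 1639--1661.

\bibitem[AKMS25]{AKMS} G.~Alsmeyer, K.~Kolesko, M.~Meiners and J.~Stonner. Explosion of Crump--Mode--Jagers processes with critical immediate offspring. arXiv:2503.05476.

\bibitem[ADGO13]{ADGO} O.~Amini, L.~Devroye, S.~Griffiths and N.~Olver. On explosions in heavy-tailed branching random walks. \emph{Ann. Probab.} 41 (2013).

\bibitem[Ber17]{Ber} J.~Bertoin. Markovian growth-fragmentation processes. \emph{Bernoulli} 23 (2017).

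\bibitem[BCR24]{BCR} J.~Bertoin, N.~Curien and A.~Riera. Self-similar Markov trees and scaling limits. arXiv:2407.07888.

\bibitem[BM19]{BM} J.~Bertoin and B.~Mallein. Infinitely ramified point measures and branching L\'evy processes. \emph{Ann. Probab.} 47 (2019).

\bibitem[BS16]{BS} J.~Bertoin and R.~Stephenson. Local explosion in self-similar growth-fragmentation processes. \emph{Electron. Commun. Probab.} 21 (2016).

\bibitem[Big77]{Big} J.~D.~Biggins. Chernoff's theorem in the branching random walk. \emph{J. Appl. Probab.} 14 (1977).

\bibitem[Bra78]{Bra} M.~Bramson. Minimal displacement of branching random walk. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978).

\bibitem[CHQ26]{CHQ} N.~Curien, X.~Hu and D.~Qian. Critical self-similar Markov trees. arXiv:2603.16408.

\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

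\bibitem[Fel71]{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem[HM04]{HM} B.~Haas and G.~Miermont. The genealogy of self-similar fragmentations with negative index as a continuum random tree. \emph{Electron. J. Probab.} 9 (2004), 57--97.

\bibitem[Haw81]{Haw} J.~Hawkes. Trees generated by a simple branching process. \emph{J. London Math. Soc. (2)} 24 (1981).

\bibitem[Kom16]{Kom} J.~Komj\'athy. Explosive Crump--Mode--Jagers branching processes. arXiv:1602.01657.

\bibitem[RW18]{RW} F.~Rembart and M.~Winkel. Recursive construction of continuum random trees. \emph{Ann. Probab.} 46 (2018).

\bibitem[SB26]{SB} A.~Skiredj and I.~Berrada. Persistent occupation and critical marked sums on branching random walks. arXiv:2610.33897.

\bibitem[Ste13]{Ste} R.~Stephenson. General fragmentation trees. \emph{Electron. J. Probab.} 18 (2013).

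\end{thebibliography}

\end{document}
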